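\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\uin}{u_{\mathrm{in}}}
\newcommand{\wh}{\widehat}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}

\title{A short proof of the stability of the Couette flow\\
for 3D Navier--Stokes equations with rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a Couette flow is placed in a frame whose rotation balances the shear, its
absolute vorticity vanishes. For this flow on
$\mathbb T\times\mathbb R\times\mathbb T$, Huang, Sun and Xu proved stability
under $H^\sigma$ perturbations of size $\delta\,\mathbf{Re}^{-2}$, with
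$\sigma>\frac92$. We give a short, self-contained proof of their theorem. Two
components of the linearized vorticity solve the advection--diffusion equation,
with no pressure, stretching or coupling term, and they control all non-zero
frequencies of the velocity. The theorem then follows from one differential
inequality, one product estimate and the contraction principle. The argument
applies to every $\sigma>\frac52$, and it removes a loss of
$\mathbf{Re}^{1/3}$ from the bound on the third component of the velocity.
\end{abstract}

\tableofcontents

\section{Introduction}

\textit{1.1. Presentation of the problem.}
A Coriolis force can strengthen or destroy the stability of a shear flow,
depending on its direction and its size. The basic model for this phenomenon is
the plane Couette flow in a frame that rotates about the spanwise axis. One asks
how small a perturbation must be, as a power $\nu^\gamma$ of the viscosity
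$\nu=\mathbf{Re}^{-1}$, for the flow to remain laminar.

We recall what is known in Sobolev spaces on
$\mathbb T\times\mathbb R\times\mathbb T$, writing $\beta$ for the rotation
speed. For $\beta=0$, Bedrossian, Germain and Masmoudi \cite{BGM} proved
stability with $\gamma=\frac32$, and Wei and Zhang \cite{WZ} with $\gamma=1$. In
the regime $\beta(\beta-1)>0$, Huang, Sun and Xu \cite{HSX1} obtained
$\gamma=1$. Coti Zelati, Del Zotto and Widmayer \cite{CDW} lowered this to
$\frac89$ for data with zero mean in $(x,z)$, and Li, Sun, Wang, Wei and Zhang
\cite{LSWWZ} lowered it to $\frac56$. For $0<\beta<1$ and small $\nu$ the flow is
linearly unstable, see \cite{CDW}. The remaining case $\beta=1$ was treated by
Huang, Sun and Xu \cite{HSX2}, with $\gamma=2$. That paper is the work closest to
the present one, and we know of no other proof of its main theorem.

Let $\mathbb T=\mathbb R/\mathbb Z$. For $\beta=1$, the Navier--Stokes--Coriolis
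equations on $\mathbb T\times\mathbb R\times\mathbb T$ read
\begin{equation}\label{NSC}
(NSC)\qquad \partial_tv-\nu\Delta v+v\cdot\nabla v+e_3\times v+\nabla q=0,
\qquad \nabla\cdot v=0 .
\end{equation}
They have the steady solution $v=(y,0,0)$, $q=-y^2/2$. The perturbation
$u=v-(y,0,0)$ solves
\begin{equation}\label{pert}
\begin{cases}
\partial_tu+y\partial_xu-\nu\Delta u+u^1e_2+\nabla p=-u\cdot\nabla u,\\
\nabla\cdot u=0,\qquad u(0)=\uin,
\end{cases}
\end{equation}
where $\nabla p=-\nabla\Delta^{-1}\big(\partial_xu^2+\partial_yu^1
+\nabla\cdot(u\cdot\nabla u)\big)$ and superscripts denote components. Our aim is
to prove the stability theorem of \cite{HSX2} for \eqref{pert}, with all of its
estimates, by elementary means.

\medskip
\textit{1.2. Linear effects of (NSC).}
We split a function into its zero and non-zero frequencies in $x$,
\[
f_0=\int_{\mathbb T}f\,dx,\qquad f_{\neq}=f-f_0 .
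\]
Three effects govern the linearized problem. The \emph{lift-up effect} acts on
$u_0$: the component $u_0^1$ drives a linear growth of $u_0^2$ and $u_0^3$ until
$t\sim\nu^{-1}$. \emph{Enhanced dissipation} damps $u_{\neq}$ on the shorter time
scale $\nu^{-1/3}$. \emph{Inviscid damping} makes $u^1_{\neq}$ and $u^2_{\neq}$
decay like $t^{-1}$, uniformly in $\nu$.

\medskip
\textit{1.3. Re-formulation of the equations.}
We use the usual sheared coordinates $(X,Y,Z)=(x-ty,y,z)$ and put
\[
U(t,X,Y,Z)=u(t,x,y,z),\quad \partial_Y^L=\partial_Y-t\partial_X,\quad
\nabla_L=(\partial_X,\partial^L_Y,\partial_Z),\quad
\Delta_L=\nabla_L\cdot\nabla_L .
\]
Note that $U_0=u_0$ and $\nabla_LU_0=\nabla u_0$. For a given force $F$, consider
the linear problem
\begin{equation}\label{lin}
\begin{cases}
(\partial_t-\nu\Delta_L)U+U^1e_2+\nabla_LP=F,\\
\nabla_LP=\nabla_L\Delta_L^{-1}
\big(\nabla_L\cdot F-\partial_XU^2-\partial_Y^LU^1\big),\\
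\nabla_L\cdot U=0,\qquad U(0)=\uin .
\end{cases}
\end{equation}
The system \eqref{pert} is \eqref{lin} with $F=-U\cdot\nabla_LU$, and its
linearization is \eqref{lin} with $F=0$. We need a single good unknown,
\begin{equation}\label{defG}
G=\nabla_LU^1-\partial_XU .
\end{equation}
In terms of the vorticity $\Omega=\nabla_L\times U$, it is
$G=(0,-\Omega^3,\Omega^2)$.

\medskip
\textit{1.4. Summary of main results.}
We begin with the linear effects. Here $f_k$ denotes the part of $f$ that is
proportional to $e^{ikX}$, for $k\in2\pi\mathbb Z$.

\begin{thm}[\textbf{The linear stability}]\label{thm1}
Let $s\geqslant0$, let $\uin\in H^{s+2}$ be divergence-free, and let $U$ solve
\eqref{lin} with $F=0$.

$(1)$ For every $k\neq0$,
\begin{align}
\|U_k^{1,2}(t)\|_{H^s}&\lesssim\langle t\rangle^{-1}
e^{-\frac{\nu}{12}k^2t^3}\|(\uin)_k\|_{H^{s+2}},\label{L1}\\
\|U_k^{3}(t)\|_{H^s}&\lesssim
e^{-\frac{\nu}{12}k^2t^3}\|(\uin)_k\|_{H^{s+1}}.\label{L2}
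\end{align}

$(2)$ The zero frequency is given by
\begin{equation}\label{L3}
u_0(t)=e^{\nu t\Delta}\Big((\uin)_0
+t\,\big(0,-\partial_z^2,\partial_y\partial_z\big)\Delta^{-1}(\uin^1)_0\Big).
\end{equation}
\end{thm}

\begin{rem}
This is \cite[Theorem 1.1]{HSX2}, stated for each frequency $k$. In \cite{HSX2}
the frequencies are labeled by the integer $n=k/2\pi$, and the exponent is
$\nu n^2t^3/6$, which is smaller than $\nu k^2t^3/12$.
\end{rem}

The main result concerns the full system.

\begin{thm}[\textbf{The nonlinear stability}]\label{thm2}
For every $\sigma>\frac52$ there is $\delta=\delta(\sigma)>0$ with the following
property. If $\nu\in(0,1)$ and $\uin\in H^\sigma$ is divergence-free with
\[
\varepsilon=\|\uin\|_{H^\sigma}<\delta\nu^2,
\]
then \eqref{pert} has a unique global solution $u\in C([0,\infty);H^\sigma)$, and
\begin{align}
\|u_0^1\|_{L^\infty H^\sigma}+\nu^{\frac12}\|\nabla u_0^1\|_{L^2H^\sigma}
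&\lesssim\varepsilon,\label{N1}\\
\|u_0^{2,3}\|_{L^\infty H^\sigma}
+\nu^{\frac12}\|\nabla u_0^{2,3}\|_{L^2H^\sigma}
&\lesssim\varepsilon\nu^{-1},\label{N2}\\
\|U_{\neq}^{1,2}\|_{L^\infty H^{\sigma-1}}
+\nu^{\frac16}\|\nabla_LU_{\neq}^{1,2}\|_{L^2H^{\sigma-2}}
+\nu^{\frac16}\|tU_{\neq}^{1,2}\|_{L^2H^{\sigma-2}}
&\lesssim\varepsilon,\label{N3}\\
\|U_{\neq}^{3}\|_{L^\infty H^{\sigma-1}}
+\nu^{\frac12}\|tU_{\neq}^{3}\|_{L^2H^{\sigma-2}}
&\lesssim\varepsilon.\label{N4}
\end{align}
\end{thm}

\begin{rem}
Theorem \ref{thm2} contains \cite[Theorem 1.2]{HSX2}. That theorem assumes
$\sigma>\frac92$ and the same smallness condition. Its conclusions are global
existence, \eqref{N1}, \eqref{N2} and
\begin{align*}
\|U_{\neq}^{1,2}\|_{L^\infty H^{\sigma-2}}
+\nu^{\frac16}\|\nabla_LU_{\neq}^{1,2}\|_{L^2H^{\sigma-2}}
+\nu^{\frac16}\|tU_{\neq}^{1,2}\|_{L^2H^{\sigma-3}}&\lesssim\varepsilon,\\
\|U_{\neq}^{3}\|_{L^\infty H^{\sigma-2}}
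+\nu^{\frac12}\|tU_{\neq}^{3}\|_{L^2H^{\sigma-3}}
&\lesssim\varepsilon\nu^{-\frac13}.
\end{align*}
The last two bounds are weaker than \eqref{N3} and \eqref{N4}.
\end{rem}

\begin{rem}
For solutions independent of $x$, the substitution $u^1=\nu^2w^1(\nu t,y,z)$,
$u^{2,3}=\nu w^{2,3}(\nu t,y,z)$ removes $\nu$ from \eqref{pert}. This accounts
for the power $\nu^2$. We do not study instability for larger data.
\end{rem}

\textit{1.5. Comments on the key ideas.}
The proof in \cite{HSX2} describes the non-zero frequencies by two symmetrized
unknowns and by $\Delta_LU^3$. The equation for $\Delta_LU^3$ contains
stretching and coupling terms. The argument uses two time-dependent Fourier
multipliers and a bootstrap of nine inequalities, in which the transport,
stretching and pressure nonlinearities are estimated one interaction at a time.
Three observations replace these steps.

First, $G$ solves a forced heat equation in the sheared frame, and
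$|\wh U|\leqslant|\wh G|$ at non-zero frequencies (Lemma \ref{lemG}). So there is
no growth for a multiplier to compensate, and no pressure term to estimate. The
dissipation absorbs the one derivative that falls on $F$, so we never
differentiate the nonlinearity.

Second, the lift-up effect is accounted for by a constant weight, which multiplies
$U_0^2$ and $U_0^3$ by $\nu$. This weight commutes with transport by $U_0$. Hence
one product estimate covers all the interactions (section \ref{sec6}).

Third, we do the energy estimates at each fixed frequency. Enhanced dissipation is
then a direct consequence of the energy bound (Lemma \ref{lemODE}). Neither this
effect nor inviscid damping is needed to construct the solution. Both are read off
at the end.

The ingredients have the following origins. For $F=0$, the equation for $G$ is a
viscous form of Cauchy's vorticity formula. It is known in rapid distortion theory
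that the linearized problem is explicitly solvable at zero absolute vorticity, see
\cite{CBSJ,SC,AKL}. The decoupling of $\Omega^2$ at $\beta=1$ can also be seen in
the linear system of \cite{CDW}. The relative sizes of the components of $U_0$ are
those found in \cite{HSX2}. The vanishing of the $(X,Z)$-average of $U^2$ is used
at low frequencies in \cite{BGM,HSX2,CDW}, and the splitting of time in Lemma
\ref{lemODE} is the one behind the multipliers of \cite{BGM}. Taking the norm in
time before summing over frequencies follows Chemin and Lerner \cite{CL}, and the
fixed point scheme goes back to Fujita and Kato \cite{FK}. What we add is that the
nonlinear theorem closes directly on $G$ and $U_0$. We use no result of these
papers. Apart from textbook analysis, we rely only on the algebra property
\eqref{alg}.

Section \ref{sec2} fixes the notation and the norms. Section \ref{sec3} derives
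the properties of $G$ and proves Theorem \ref{thm1}. Section \ref{sec4} deduces
Theorem \ref{thm2} from two propositions, which are proved in sections
\ref{sec5} and \ref{sec6}.

\section{Preliminaries}\label{sec2}

\subsection{Notation}
We write $A\lesssim B$ if $A\leqslant CB$ with a constant $C$ that depends at most
on $\sigma$. We put $\langle a\rangle=(1+|a|^2)^{1/2}$ and
$|k,l|=(k^2+l^2)^{1/2}$, and $f^{i,j}$ stands for $(f^i,f^j)$. Norms in time are
taken over $(0,\infty)$.

\subsection{Fourier analysis}
For $\xi=(k,\eta,l)\in2\pi\mathbb Z\times\mathbb R\times2\pi\mathbb Z$, let
\[
\wh f(\xi)=\int fe^{-i(kX+\eta Y+lZ)}\,dX\,dY\,dZ,\qquad
\int d\xi=\frac1{2\pi}\sum_{k,l}\int_{\mathbb R}d\eta .
\]
The point $\xi=0$ has measure zero and is always excluded. The symbol of
$\nabla_L$ is $i\xi_t$, where
\[
\xi_t=(k,\eta-kt,l).
\]
If $|\xi_t|<1$, then $k=l=0$, and the condition $\xi_t\cdot\wh V=0$ becomes
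$\eta\wh V^2=0$. Therefore
\begin{equation}\label{low}
\nabla_L\cdot V=0\quad\Longrightarrow\quad
\wh V^2=0\ \text{ wherever }|\xi_t|<1 .
\end{equation}

\subsection{Functional spaces}
Let $\|f\|_{H^s}=\|\langle\xi\rangle^s\wh f\|_{L^2_\xi}$. We use the standard
inequality
\begin{equation}\label{alg}
\|fg\|_{H^s}\leqslant C_s\|f\|_{H^s}\|g\|_{H^s},\qquad s>\tfrac32 .
\end{equation}
For a fixed $\xi$ and a continuous function $g:[0,\infty)\to\mathbb C^n$, set
\[
[g]^2=\sup_{t\geqslant0}|g(t)|^2+\nu\int_0^\infty|\xi_t|^2|g(t)|^2\,dt .
\]
Let $E^s$ be the space of all $f$ such that $\wh f(t,\xi)$ is measurable in $\xi$,
continuous in $t$ for almost every $\xi$, and
\[
\|f\|_{E^s}^2=\int\langle\xi\rangle^{2s}\,[\wh f(\cdot,\xi)]^2\,d\xi<\infty .
\]
It is complete, by the usual Riesz--Fischer argument. Forces are measured by
\[
\|F\|_{\N}=\nu^{-\frac12}
\big\|\langle\xi\rangle^\sigma|\xi|^{-1}\wh F\big\|_{L^2_tL^2_\xi}.
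\]

\begin{lem}\label{lemODE}
Fix $\xi$.

$(1)$ Let $g$ be locally absolutely continuous, and suppose that
\[
\frac12\frac{d}{dt}|g|^2+\nu|\xi_t|^2|g|^2\leqslant h\,|\xi_t|\,|g|
\]
for some $h\in L^2(0,\infty)$. Then
$[g]\leqslant\sqrt2\,\big(|g(0)|+\nu^{-\frac12}\|h\|_{L^2_t}\big)$.

$(2)$ If $k\neq0$, then every continuous $g$ satisfies
$\nu^{\frac13}\|g\|_{L^2_t}^2\leqslant2[g]^2$.
\end{lem}

\begin{proof}
(1) Young's inequality gives
$\frac{d}{dt}|g|^2+\nu|\xi_t|^2|g|^2\leqslant\nu^{-1}h^2$. After integration,
each of the two terms in $[g]^2$ is at most $|g(0)|^2+\nu^{-1}\|h\|_{L^2_t}^2$.

(2) The times with $|t-\eta/k|\leqslant\nu^{-1/3}$ contribute at most
$2\sup|g|^2$ to $\nu^{1/3}\int|g|^2dt$. At all other times
$|\xi_t|\geqslant\nu^{-1/3}$, that is, $\nu^{1/3}\leqslant\nu|\xi_t|^2$.
\end{proof}

The definition of $E^s$ and part (2) give
\begin{equation}\label{emb}
\|f\|_{L^\infty H^s}+\nu^{\frac12}\|\nabla_Lf\|_{L^2H^s}
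+\nu^{\frac16}\|f_{\neq}\|_{L^2H^s}\leqslant4\|f\|_{E^s}.
\end{equation}

\section{The linear stability}\label{sec3}

Let $\uin\in L^2$ be divergence-free and let $F\in L^2L^2$. For almost every
$\xi$, the first two lines of \eqref{lin} form a linear ordinary differential
equation for $\wh U(\cdot,\xi)$, with continuous coefficients and a source in
$L^2_t$. It has a unique locally absolutely continuous solution on $[0,\infty)$
with initial value $\wh{\uin}(\xi)$. The commutation rule
\begin{equation}\label{comm}
\partial_t\nabla_L=\nabla_L\partial_t-e_2\partial_X
\end{equation}
and the formula for $\nabla_LP$ give
$(\partial_t-\nu\Delta_L)(\nabla_L\cdot U)=0$, so that $\nabla_L\cdot U=0$ for all
times. This is what we mean by the solution of \eqref{lin}, and the identities
below are understood at each such $\xi$. Real data and forces give real solutions.

\subsection{The good unknown}

\begin{lem}\label{lemG}
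Let $U$ solve \eqref{lin}, and define $G$ by \eqref{defG}. Then
\begin{equation}\label{eqG}
(\partial_t-\nu\Delta_L)G=\nabla_LF^1-\partial_XF,\qquad
|\wh G(0)|\leqslant2|\xi||\wh{\uin}| .
\end{equation}
Moreover, for $k\neq0$ and $j=1,2$,
\begin{align}
|\wh U|&\leqslant|\wh G|,&
|\xi_t||\wh U^j|&\leqslant|k,l||\wh G|,\label{rec1}\\
t|\wh U|&\leqslant|\xi||\xi_t||\wh G|,&
t|\wh U^j|&\leqslant|\xi||\wh G|.\label{rec2}
\end{align}
\end{lem}

\begin{proof}
The bound at $t=0$ is immediate. By \eqref{comm} and \eqref{lin},
\begin{align*}
(\partial_t-\nu\Delta_L)G
&=-e_2\partial_XU^1+\nabla_L\big(F^1-\partial_XP\big)
-\partial_X\big(F-U^1e_2-\nabla_LP\big)\\
&=\nabla_LF^1-\partial_XF .
\end{align*}
The two terms of $\wh G=i\xi_t\wh U^1-ik\wh U$ are orthogonal, because
$\xi_t\cdot\wh U=0$. Hence
\[
|\wh G|^2=|\xi_t|^2|\wh U^1|^2+k^2|\wh U|^2 .
\]
The same constraint and the Cauchy--Schwarz inequality give
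\[
|\xi_t|^2|\wh U^2|^2=|k,l|^2|\wh U^2|^2+|k\wh U^1+l\wh U^3|^2
\leqslant|k,l|^2|\wh U|^2 .
\]
Since $|k|\geqslant1$, these two relations prove \eqref{rec1}. Finally,
$\xi_t=\xi-kte_2$ implies
\[
t\leqslant t|k,l|\leqslant t|k|\,|k,l|=|\xi\times\xi_t|\leqslant|\xi||\xi_t|,
\]
so \eqref{rec2} follows from \eqref{rec1}.
\end{proof}

\subsection{Enhanced dissipation, inviscid damping and lift-up}

\begin{proof}[Proof of Theorem \ref{thm1}]
We have
$\int_0^t|\xi_\tau|^2d\tau\geqslant\int_0^t(\eta-k\tau)^2d\tau\geqslant
k^2t^3/12$. So \eqref{eqG} with $F=0$ gives
\[
|\wh G(t)|\leqslant2e^{-\frac\nu{12}k^2t^3}|\xi||\wh{\uin}| .
\]
Now \eqref{L1} and \eqref{L2} follow from $|\wh U|\leqslant|\wh G|$ and
$t|\wh U^j|\leqslant|\xi||\wh G|$. At the zero frequency, \eqref{lin} becomes
\[
(\partial_t-\nu\Delta)u_0
=\big(0,-\partial_z^2,\partial_y\partial_z\big)\Delta^{-1}u_0^1 .
\]
Thus $u_0^1=e^{\nu t\Delta}(\uin^1)_0$, and Duhamel's formula gives \eqref{L3}.
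\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

From now on $\sigma>\frac52$ and $\nu\in(0,1)$.

\subsection{The weight and the two main estimates}
For a vector field $f$, define
\[
\Lambda f=f_{\neq}+\big(f_0^1,\ \nu f_0^2,\ \nu f_0^3\big).
\]
At every frequency,
\begin{equation}\label{Lam}
\nu|\wh f|\leqslant|\wh{\Lambda f}|\leqslant|\wh f|,\qquad
|\wh{f_{\neq}}|\leqslant|\wh{\Lambda f}|,\qquad
|\wh f^1|\leqslant|\wh{\Lambda f}| .
\end{equation}

\begin{pro}\label{pro1}
Let $\uin\in H^\sigma$ be divergence-free and let $\|F\|_{\N}<\infty$. Then the
solution of \eqref{lin} satisfies
\[
\|G_{\neq}\|_{E^{\sigma-1}}+\|U_0^1\|_{E^\sigma}+\nu\|U_0\|_{E^\sigma}
\lesssim\|\uin\|_{H^\sigma}+\|\Lambda F\|_{\N}.
\]
\end{pro}

By the first inequality in \eqref{rec1}, the left-hand side is at least
$\|\Lambda U\|_{E^{\sigma-1}}$.

\begin{pro}\label{pro2}
Let $V,W\in E^{\sigma-1}$ be vector fields with $\nabla_L\cdot V=0$. Then
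\[
\|\Lambda(V\cdot\nabla_LW)\|_{\N}\lesssim
\nu^{-2}\|\Lambda V\|_{E^{\sigma-1}}\|\Lambda W\|_{E^{\sigma-1}} .
\]
\end{pro}

We first show that these two propositions imply the theorem.

\subsection{Fixed point argument and choice of constants}
Let $\B$ be the Banach space of real vector fields $V\in E^{\sigma-1}$ with
$\nabla_L\cdot V=0$, with the norm $\|V\|_{\B}=\|\Lambda V\|_{E^{\sigma-1}}$. For
$V\in\B$, let $\Phi(V)$ be the solution of \eqref{lin} with
$F=-V\cdot\nabla_LV$. The difference $\Phi(V)-\Phi(W)$ solves \eqref{lin} with
zero data and with the force $-V\cdot\nabla_L(V-W)-(V-W)\cdot\nabla_LW$. By the
two propositions, there is $C_0=C_0(\sigma)$ such that
\begin{align*}
\|\Phi(V)\|_{\B}&\leqslant C_0\varepsilon+C_0\nu^{-2}\|V\|_{\B}^2,\\
\|\Phi(V)-\Phi(W)\|_{\B}&\leqslant
C_0\nu^{-2}\big(\|V\|_{\B}+\|W\|_{\B}\big)\|V-W\|_{\B}.
\end{align*}
Take $\delta=1/(8C_0^2)$. For $\varepsilon<\delta\nu^2$, the map $\Phi$ sends the
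closed ball of radius $2C_0\varepsilon$ into itself, with Lipschitz constant at
most $\frac12$. Its fixed point $U$ is a global solution of \eqref{lin} with
$F=-U\cdot\nabla_LU$.

\subsection{The bounds on the solution}
Proposition \ref{pro2} gives
$\|\Lambda F\|_{\N}\lesssim\nu^{-2}\varepsilon^2\lesssim\varepsilon$. Hence, by
Proposition \ref{pro1},
\[
\|G_{\neq}\|_{E^{\sigma-1}}+\|U_0^1\|_{E^\sigma}+\nu\|U_0\|_{E^\sigma}
\lesssim\varepsilon .
\]
With \eqref{emb}, this proves \eqref{N1} and \eqref{N2}. By \eqref{rec1} and
\eqref{rec2}, for $j=1,2$,
\begin{align*}
\|U_{\neq}\|_{L^\infty H^{\sigma-1}}
&\leqslant\|G_{\neq}\|_{L^\infty H^{\sigma-1}},\\
\|\nabla_LU^j_{\neq}\|_{L^2H^{\sigma-2}}+\|tU^j_{\neq}\|_{L^2H^{\sigma-2}}
&\leqslant2\|G_{\neq}\|_{L^2H^{\sigma-1}},\\
\|tU_{\neq}\|_{L^2H^{\sigma-2}}
&\leqslant\|\nabla_LG_{\neq}\|_{L^2H^{\sigma-1}} .
\end{align*}
By \eqref{emb}, the right-hand sides are $\lesssim\varepsilon$,
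$\lesssim\varepsilon\nu^{-1/6}$ and $\lesssim\varepsilon\nu^{-1/2}$,
respectively. This proves \eqref{N3} and \eqref{N4}.

\subsection{Regularity and uniqueness}
Since $\xi_t\cdot\wh U=0$, the pressure does no work. So every solution of
\eqref{lin} satisfies
\begin{equation}\label{energy}
\frac12\frac{d}{dt}|\wh U|^2+\nu|\xi_t|^2|\wh U|^2
\leqslant|\wh F||\wh U|+|\wh U^1||\wh U^2| .
\end{equation}
For $t\leqslant T$ we have $|\xi|\leqslant(1+T)|\xi_t|$. The inequalities of Young
and Gr\"onwall then give
\[
\sup_{t\leqslant T}|\wh U|^2\leqslant e^T\Big(|\wh{\uin}|^2
+\nu^{-1}(1+T)^2|\xi|^{-2}\|\wh F\|_{L^2_t}^2\Big).
\]
For the fixed point, $\|F\|_{\N}\leqslant\nu^{-1}\|\Lambda F\|_{\N}<\infty$, so
the right-hand side is integrable against $\langle\xi\rangle^{2\sigma}d\xi$.
Dominated convergence gives $U\in C([0,\infty);H^\sigma)$. The shears
$f\mapsto f(x-ty,y,z)$ form a strongly continuous group on $H^\sigma$, so this is
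equivalent to $u\in C([0,\infty);H^\sigma)$.

Let $\widetilde U\in C([0,T];H^\sigma)$ be another solution with the same data.
Then $W=U-\widetilde U$ lies in $C^1([0,T];L^2)$ and solves \eqref{lin} with zero
data and with the force $-W\cdot\nabla_LU-\widetilde U\cdot\nabla_LW$. Pairing
with $W$ gives
\[
\frac{d}{dt}\|W\|_{L^2}^2\leqslant
\big(1+2\|\nabla_LU\|_{L^\infty}\big)\|W\|_{L^2}^2 .
\]
The coefficient is bounded on $[0,T]$ because $\sigma>\frac52$. Hence $W=0$.

It remains to prove the two propositions.

\section{Energy estimates on $G_{\neq}$ and $U_0$}\label{sec5}

We prove Proposition \ref{pro1}. Put
\[
a(\xi)=|\wh{\uin}(\xi)|
+\nu^{-\frac12}|\xi|^{-1}\|\wh{\Lambda F}(\cdot,\xi)\|_{L^2_t}.
\]
Then $\|\langle\xi\rangle^\sigma a\|_{L^2_\xi}\leqslant
\|\uin\|_{H^\sigma}+\|\Lambda F\|_{\N}$. So it is enough to show that
\begin{equation}\label{goal}
[\wh G]\lesssim|\xi|\,a\quad\text{if }k\neq0,\qquad\qquad
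[\wh U^1]+\nu[\wh U]\lesssim a\quad\text{if }k=0 .
\end{equation}
We apply Lemma \ref{lemODE}(1) three times, each time with \eqref{Lam}.

\medskip
\textit{Estimate on $G_{\neq}$.} Let $k\neq0$. The source in \eqref{eqG} has a
Fourier transform of modulus at most $2|\xi_t||\wh F|$. The lemma applies to
$g=\wh G$ with $h=2|\wh F|=2|\wh{\Lambda F}|$, and it gives
$[\wh G]\lesssim|\xi|a$.

\medskip
\textit{Estimate on $U_0^1$.} Let $k=0$, so that $\xi_t=\xi$. The first component
of \eqref{lin} is $(\partial_t+\nu|\xi|^2)\wh U^1=\wh F^1$. The lemma applies to
$g=\wh U^1$ with $h=|\xi|^{-1}|\wh F^1|$, and it gives $[\wh U^1]\lesssim a$.

\medskip
\textit{Estimate on $U_0$.} Again let $k=0$. By \eqref{low},
$|\wh U^2|\leqslant|\xi|^2|\wh U|$. So \eqref{energy} shows that the lemma applies
to $g=\wh U$ with $h=|\xi|^{-1}|\wh F|+|\xi||\wh U^1|$. Multiplying its conclusion
by $\nu$, we obtain
\[
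\nu[\wh U]\lesssim\nu|\wh{\uin}|
+\nu^{-\frac12}|\xi|^{-1}\|\nu\wh F\|_{L^2_t}
+\nu^{\frac12}|\xi|\,\|\wh U^1\|_{L^2_t}
\leqslant a+[\wh U^1]\lesssim a .
\]
This proves \eqref{goal}, and with it Proposition \ref{pro1}. \qed

\section{Estimate on the nonlinear term}\label{sec6}

We prove Proposition \ref{pro2}. Write $s=\sigma-1>\frac32$. We first claim that
\begin{equation}\label{prod}
\|V\cdot\nabla_LW\|_{\N}\lesssim\nu^{-1}\|V\|_{E^s}\|W\|_{E^s}
\qquad\text{whenever }\nabla_L\cdot V=0 .
\end{equation}
Where $|\xi|\geqslant1$, we have
$\langle\xi\rangle^\sigma|\xi|^{-1}\lesssim\langle\xi\rangle^s$. Where $|\xi|<1$,
we have $k=l=0$. There the identity $V\cdot\nabla_LW^j=\nabla_L\cdot(VW^j)$ shows
that the Fourier transform of $V\cdot\nabla_LW$ is $i\eta\,\wh{V^2W}$, and
$|\eta|=|\xi|$. Therefore, by \eqref{alg},
\begin{align*}
\nu^{\frac12}\|V\cdot\nabla_LW\|_{\N}
&\lesssim\|V\cdot\nabla_LW\|_{L^2H^s}+\|V^2W\|_{L^2H^s}\\
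&\lesssim\|V\|_{L^\infty H^s}\|\nabla_LW\|_{L^2H^s}
+\|V^2\|_{L^2H^s}\|W\|_{L^\infty H^s}.
\end{align*}
By \eqref{low}, $\|V^2\|_{L^2H^s}\leqslant\|\nabla_LV\|_{L^2H^s}$. So both terms
are at most $\nu^{-1/2}\|V\|_{E^s}\|W\|_{E^s}$, which proves \eqref{prod}.

We now insert the weight. The operator $V_0\cdot\nabla_L$ acts on each component
separately, and it commutes with averaging in $X$. Hence it commutes with
$\Lambda$, and
\[
\Lambda(V\cdot\nabla_LW)
=V_0\cdot\nabla_L(\Lambda W)+\Lambda\big(V_{\neq}\cdot\nabla_LW\big).
\]
We have $\nabla_L\cdot V_0=\nabla_L\cdot V_{\neq}=0$. So \eqref{prod} and
\eqref{Lam} give
\begin{align*}
\|\Lambda(V\cdot\nabla_LW)\|_{\N}
&\lesssim\nu^{-1}\big(\|V_0\|_{E^s}\|\Lambda W\|_{E^s}
+\|V_{\neq}\|_{E^s}\|W\|_{E^s}\big)\\
&\leqslant2\nu^{-2}\|\Lambda V\|_{E^s}\|\Lambda W\|_{E^s}.
\end{align*}
This proves Proposition \ref{pro2} and completes the proof of Theorem
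\ref{thm2}. \qed

\end{document}
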